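\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sharp Balian--Low theorem for the symplectic form on arbitrary time-frequency sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Balian--Low theorem for the symplectic form on $\R^{2d}$ with no assumption on the set of time-frequency shifts. It holds for all Gabor Riesz bases, and more generally for all Gabor frames and Riesz sequences of critical density.

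The theorem follows from a lower bound for the tails of the window. We show that this bound is attained, and we determine all pairs of increasing weights for which a Balian--Low theorem holds.
\end{abstract}

\section{Introduction}

A point $z=(m,n)\in\R^d\times\R^d$ acts on $L^2(\R^d)$ by the {\it time-frequency shift}
\[
T_zf(x)=e^{2\pi i n\cdot x}f(x-m).
\]
A window $g\in L^2(\R^d)$ and a countable family $\Lambda$ of points of $\R^{2d}$ generate the {\it Gabor system} $\G(g,\Lambda)=\{T_\lambda g:\lambda\in\Lambda\}$; see \cite{G} for the general theory. The system is a {\it frame} with bounds $0<A\le B<\infty$ if
\[
\forall\, h\in L^2(\R^d),\qquad A\|h\|^2\le\sum_\lambda|\ip{h}{T_\lambda g}|^2\le B\|h\|^2 .
\]
It is a {\it Riesz sequence} with bounds $A,B$ if, for all finitely supported $(a_\lambda)$,
\[
A\sum_\lambda|a_\lambda|^2\le\Big\|\sum_\lambda a_\lambda T_\lambda g\Big\|^2\le B\sum_\lambda|a_\lambda|^2 .
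\]
A {\it Riesz basis}, or exact frame, is a system with both properties. Norms without subscript are $L^2$ norms, $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $c,C$ denote positive constants which may change from line to line.

The {\it Beurling densities} $D^-(\Lambda)$ and $D^+(\Lambda)$ are the lower and upper limits of $\#(\Lambda\cap E)/|E|$ over all cubes $E$ with sides parallel to the axes, as $|E|\to\infty$. Other parallelepipeds give the same limits \cite{La}, so $D^\pm(S\Lambda)=D^\pm(\Lambda)/|\det S|$ for invertible matrices $S$. By the density theorem \cite{RS,CDH}, frames have $D^-(\Lambda)\ge1$ and Riesz sequences have $D^+(\Lambda)\le1$. We call a frame with $D^-(\Lambda)=1$, or a Riesz sequence with $D^+(\Lambda)=1$, a {\it critical} system. Every Gabor Riesz basis is critical.

For $v=(v',v'')$ and $w=(w',w'')$ in $\R^{2d}$, the symplectic form and the self-adjoint operator attached to $v$ are
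\[
\Omega(v,w)=v'\cdot w''-v''\cdot w',\qquad Q_v=v'\cdot x+\frac{i}{2\pi}\,v''\cdot\nabla .
\]
We put $\|Q_vg\|=\infty$ when $g$ is outside the domain of $Q_v$. Our starting point is the main theorem of Benedetto, Czaja, and Maltsev \cite{BCM}. For $d=1$ and $\Lambda=\Z^2$ it contains the theorem of Balian \cite{Bal} and Low \cite{Low}; see also \cite{Bat,D}.

\begin{theorem}[\cite{BCM}]\label{old}
Suppose that $\Lambda=-\Lambda$ and that $\G(g,\Lambda)$ is an orthonormal basis for $L^2(\R^d)$. If $\Omega(v,w)\ne0$, then
\begin{equation}\label{blt}
\|Q_vg\|\,\|Q_wg\|=\infty .
\end{equation}
\end{theorem}

\head{Remark.} The case of coordinate directions in Theorem \ref{old} is also due to Gr\"ochenig, Han, Heil, and Kutyniok \cite{GHHK}. The closest further results are of three kinds.

For Riesz bases on lattices, \cite{BCM} and \cite{GHHK} obtain a weak form of (\ref{blt}) that involves the dual window. Together with a theorem of Lee, Philipp, and Voigtlaender \cite{LPV}, this shows that $|x|g$ and $|\xi|\hat g$ cannot both be square integrable. This consequence is recorded by Caragea and Pfander \cite{CP}, who also classify the possible regularity of frame windows on symplectically rational lattices.

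For arbitrary $\Lambda$, Ascensi, Feichtinger, and Kaiblinger \cite{AFK} and Gr\"ochenig, Ortega-Cerd\`a, and Romero \cite{GOR} exclude critical systems with window in the Feichtinger algebra $M^1$; see \cite{LMZ} for several windows. Finite second moments do not imply membership in $M^1$, so these results do not give (\ref{blt}).

For Riesz bases with $\Lambda=\Z^2$, Nitzan and Olsen \cite{NO} proved the estimate $\int_{|x|>R}|g|^2+\int_{|\xi|>L}|\hat g|^2\ge c/(RL)$, and showed that it is sharp up to a logarithm. It implies the nonsymmetric theorems of \cite{Gau,BCPS}, and it has been extended to $\Z^{2d}$ \cite{T,NP}. These proofs depend on the Zak transform, and hence on the lattice.

To our knowledge, (\ref{blt}) was not known for Riesz bases on general sets, even for $d=1$, nor for orthonormal bases with no symmetry.
\medskip

In Section 2 we prove a tail estimate in standard coordinates. In Section 3 we deduce our main result, Theorem \ref{main}: for every $\Lambda$, and for $RL\ge|\Omega(v,w)|$,
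\[
\|1_{\{|Q_v|>R\}}g\|^2+\|1_{\{|Q_w|>L\}}g\|^2\ \ge\ \frac A8\left(c_0\,\frac AB\,\frac{|\Omega(v,w)|}{RL}-|D-1|\right).
\]
Here $c_0>0$ is absolute, $D=D^-(\Lambda)$ for frames, and $D=D^+(\Lambda)$ for Riesz sequences. In particular, (\ref{blt}) holds for every critical system. In Section 4 we show that the estimate is sharp. This yields a necessary and sufficient condition on two weights for a Balian--Low theorem to hold (Theorem \ref{test}).

As in \cite{AFK,GOR}, we dilate $\Lambda$ and then compare densities. Those papers show that a frame survives the dilation, and for this they need $g\in M^1$. We use instead an exact identity, valid for every $g\in L^2$, which turns the system into one with infinitely many windows on the dilated set. A dimension count then shows that the additional windows cannot be too small.

\section{Balian--Low estimate in standard coordinates}

Let $Pf=x^1f$ and $Mf=\frac{i}{2\pi}\,\partial f/\partial x^1$, and put
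\[
\tau(g;R,L)=\int_{|x^1|>R}|g(x)|^2dx+\int_{|\xi^1|>L}|\hat g(\xi)|^2d\xi .
\]
We write
\[
\|f\|_\Lambda^2=\sup_{\|h\|=1}\sum_{\lambda\in\Lambda}|\ip{h}{T_\lambda f}|^2\in[0,\infty].
\]
By duality, this is also the best upper Riesz bound of $\G(f,\Lambda)$. If $g\ne0$ and $\|g\|_\Lambda<\infty$, then testing with $h=T_zg/\|g\|$ shows that $\Lambda$ is {\it relatively separated}: the number of its points in a unit cube is uniformly bounded.

The first lemma is a dimension count in the manner of \cite{La,RS}. When $\varepsilon=0$ it is the density theorem.

\begin{lemma}\label{count}
Let $\Gamma\subset\R^{2d}$ be relatively separated, let $A'>0$, and let $f_0,f_1,\ldots\in L^2(\R^d)$ satisfy $\varepsilon:=\sum_{k\ge1}\|f_k\|^2<\infty$.

{\bf a.} If $A'\|h\|^2\le\sum_{k\ge0}\sum_{\mu\in\Gamma}|\ip{h}{T_\mu f_k}|^2$ for all $h$, then
\[
A'(1-D^-(\Gamma))\le\varepsilon D^-(\Gamma).
\]

{\bf b.} If $A'\sum_\mu|a_\mu|^2\le\sum_{k\ge0}\|\sum_{\mu\in\Gamma}a_\mu T_\mu f_k\|^2$ for all finitely supported $(a_\mu)$, then
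\[
A'(D^+(\Gamma)-1)\le\varepsilon D^+(\Gamma).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\gamma\in L^2(\R^d)$. For a cube $E$ of side $r\ge1$, let $N=\#(\Gamma\cap E)$ and
\[
H=\int_E\ip{\cdot}{T_z\gamma}\,T_z\gamma\,dz .
\]
Since $\int_{\R^{2d}}|\ip{f}{T_z\gamma}|^2dz=\|f\|^2$, we have $0\le H\le I$ and $\tr H=|E|$. Moreover, $\Phi(z)=\sum_{k\ge0}|\ip{f_k}{T_z\gamma}|^2$ is integrable. Define
\[
e(E)=\sum_{k\ge0}\Big(\sum_{\mu\notin E}\ip{HT_\mu f_k}{T_\mu f_k}+\sum_{\mu\in E}\ip{(I-H)T_\mu f_k}{T_\mu f_k}\Big).
\]
By Tonelli's theorem and relative separation,
\[
e(E)=\int\Phi(z)\,\#\big(\Gamma\cap(E\triangle(E-z))\big)dz\le C|E|\int\Phi(z)\min\Big(1,\frac{1+|z|}r\Big)dz .
\]
Hence $e(E)=o(|E|)$ as $r\to\infty$, uniformly in the position of $E$.

{\it a.} Let $V$ be the orthogonal projection whose kernel is spanned by the vectors $H^{1/2}T_\mu f_0$, $\mu\in\Gamma\cap E$, and let $W=H^{1/2}VH^{1/2}$. Then $0\le W\le H\le I$ and $\tr W\ge|E|-N$. Also $WT_\mu f_0=0$ for $\mu\in\Gamma\cap E$. Apply the hypothesis to the eigenvectors of $W$ and sum with the eigenvalues as weights. This gives
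\[
A'(|E|-N)\le\sum_{k\ge0}\sum_{\mu\in\Gamma}\ip{WT_\mu f_k}{T_\mu f_k}\le N\varepsilon+e(E).
\]
Now divide by $|E|$ and take cubes with $r\to\infty$ and $N/|E|\to D^-(\Gamma)$.

{\it b.} Fix $0<\theta<1$, and let $V$ be the spectral projection of $H$ for $(\theta,1]$. Its rank is at most $|E|/\theta$, and $I-V\le(I-H)/(1-\theta)$. The space
\[
Y=\Big\{a\in\ell^2(\Gamma\cap E):V\sum_\mu a_\mu T_\mu f_0=0\Big\}
\]
has dimension at least $N-|E|/\theta$. Sum the hypothesis over an orthonormal basis of $Y$. Restricting an operator to $Y$ does not increase its Hilbert--Schmidt norm, so
\[
A'(N-|E|/\theta)\le\sum_{\mu\in\Gamma\cap E}\|(I-V)T_\mu f_0\|^2+N\varepsilon\le\frac{e(E)}{1-\theta}+N\varepsilon .
\]
Divide by $|E|$, take cubes with $r\to\infty$ and $N/|E|\to D^+(\Gamma)$, and then let $\theta\to1$.
\end{proof}

For $\rho>0$, let $\Lambda_\rho$ be obtained from $\Lambda$ by multiplying the two coordinates $m^1,n^1$ of each point by $\rho$. Thus $D^\pm(\Lambda_\rho)=\rho^{-2}D^\pm(\Lambda)$. The next lemma moves a Gabor system onto such a set. The change of variables in its proof is known in quantum optics as two-mode squeezing, where it models a linear amplifier \cite{Ca}.

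\begin{lemma}\label{dil}
Let $s>0$ and $\rho=\sqrt{1+s^2}$. There are bounded operators $J_0,J_1,\ldots$ on $L^2(\R^d)$ with the following properties, for all $f$ and $\Lambda$.

{\bf a.} $\sum_{k\ge0}\|J_kf\|^2=\|f\|^2$.

{\bf b.} If $Pf,Mf\in L^2$, then $J_{k+1}f=-s\sqrt{\pi/(k+1)}\;J_k(P+iM)f$.

{\bf c.} If $\|h\|=1$, then
\[
\rho^2\sum_{k\ge0}\sum_{\mu\in\Lambda_\rho}|\ip{h}{T_\mu J_kf}|^2
\]
is at most $\|f\|_\Lambda^2$. It is at least $A$ if $\G(f,\Lambda)$ is a frame with lower bound $A$.

{\bf d.} If $(a_\mu)$ is finitely supported and $\sum|a_\mu|^2=1$, then
\[
\sum_{k\ge0}\Big\|\sum_{\mu\in\Lambda_{1/\rho}}a_\mu T_\mu J_kf\Big\|^2
\]
is at most $\|f\|_\Lambda^2$. It is at least $A$ if $\G(f,\Lambda)$ is a Riesz sequence with lower bound $A$.
\end{lemma}

\begin{proof}
The variables $x^2,\ldots,x^d$, and the shifts in them, are unaffected by what follows. We suppress them and write $x=x^1$, $\lambda=(m,n)$. Let $\phi_k$ be the orthonormal Hermite functions, so that
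\[
\phi_0(t)=\phi(t)=2^{1/4}e^{-\pi t^2},\qquad(-\partial_t+2\pi t)\phi_k=\sqrt{4\pi(k+1)}\,\phi_{k+1}.
\]
The substitution $y=\rho x+st$, $u=sx+\rho t$ has determinant $1$. Its inverse is $x=\rho y-su$, $t=\rho u-sy$. Define
\[
Jf(x,t)=f(y)\phi(u),\qquad J_kf=\int_\R Jf(\cdot,t)\,\phi_k(t)\,dt .
\]
Then $J$ is an isometry into $L^2(\R^{d+1})$, and {\it a} is Parseval's identity.

{\it b.} Since $\phi'(u)=-2\pi u\phi(u)$, we have, in the sense of distributions,
\[
(\partial_t+2\pi t)Jf=s\big(f'(y)-2\pi yf(y)\big)\phi(u)=-2\pi s\,J(P+iM)f .
\]
Integrating against $\phi_k(t)$ gives the claim.

{\it c.} Define $h_t$ by $h_t(\rho x+st)=\rho^{-1}h(x)\phi(sx+\rho t)$. Then $\int\|h_t\|^2dt=\rho^{-2}$. For $\mu=(\rho m,\rho n)$,
\begin{align*}
\ip{h}{T_\mu Jf(\cdot,t+sm)}&=\int h(x)\,\phi(sx+\rho t)\,e^{-2\pi i\rho nx}\,\overline{f(\rho x+st-m)}\,dx\\
&=e^{2\pi inst}\ip{h_t}{T_\lambda f}.
\end{align*}
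Therefore, by Parseval's identity in $t$,
\[
\sum_{k\ge0}\sum_{\mu\in\Lambda_\rho}|\ip{h}{T_\mu J_kf}|^2=\int_\R\sum_{\lambda\in\Lambda}|\ip{h_t}{T_\lambda f}|^2dt .
\]
It remains to apply the upper and lower frame inequalities to each $h_t$.

{\it d.} For $\mu=(m/\rho,n/\rho)$, with $T_\mu$ acting in $x$,
\[
T_\mu Jf(x,t)=T_\lambda f(y)\,\phi^\lambda(u),\qquad\phi^\lambda(u)=e^{-2\pi insu/\rho}\phi(u-sm/\rho).
\]
Hence the sum in {\it d} equals $\int_\R\|\sum_\lambda a_\mu\phi^\lambda(u)T_\lambda f\|^2du$. Apply the upper and lower Riesz inequalities for each $u$, and use $\|\phi^\lambda\|=1$.
\end{proof}

We shall also split the window by smooth cutoffs, as is done for the integer lattice in \cite{NO}.

\begin{lemma}\label{cut}
There is an absolute constant $C_0\ge1$ such that, for $R\ge1$, every $g\in L^2(\R^d)$ can be written as $g=g^\flat+g^\sharp$ with $Pg^\flat,Mg^\flat\in L^2$ and
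\[
\|(P+iM)g^\flat\|_\Lambda\le C_0R\,\|g\|_\Lambda,\qquad\|g^\sharp\|^2\le2\tau(g;R,R).
\]
\end{lemma}

\begin{proof}
Time-frequency shifts commute up to unimodular factors, so $\|T_zf\|_\Lambda=\|f\|_\Lambda$. The operators $e^{2\pi itP}$ and $e^{2\pi itM}$ are such shifts. For $q\in C_c^\infty(\R)$, Fourier inversion and Minkowski's inequality therefore give
\begin{equation}\label{mult}
\|q(P/R)f\|_\Lambda,\ \|q(M/R)f\|_\Lambda\le\|\hat q\|_{L^1}\|f\|_\Lambda .
\end{equation}
Fix $p\in C_c^\infty(\R)$ with $0\le p\le1$ and $p=1$ on $[-1,1]$, and let $g^\flat=p(P/R)p(M/R)g$. Then
\[
g^\sharp=(I-p(P/R))g+p(P/R)(I-p(M/R))g,
\]
which gives the second estimate. With $p_1(t)=tp(t)$,
\begin{align*}
Pg^\flat&=R\,p_1(P/R)p(M/R)g,\\
Mg^\flat&=R\,p(P/R)p_1(M/R)g+\frac{i}{2\pi R}\,p'(P/R)p(M/R)g .
\end{align*}
The first estimate now follows from (\ref{mult}).
\end{proof}

\begin{theorem}\label{std}
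Let $\G(g,\Lambda)$ be a frame with bounds $A,B$ and put $D=D^-(\Lambda)$, or let it be a Riesz sequence with bounds $A,B$ and put $D=D^+(\Lambda)$. With $c_0=1/(8\pi C_0^2)$, we have for all $R\ge1$
\[
\tau(g;R,R)\ge\frac A8\Big(\frac{c_0A}{BR^2}-|D-1|\Big).
\]
\end{theorem}

\begin{proof}
Write $\tau=\tau(g;R,R)$. Use Lemma \ref{dil} with
\[
s^2=\frac{A}{4\pi C_0^2R^2B}\le1 .
\]
For a frame, fix a unit vector $h$ and put $\mathcal N(f)^2=\rho^2\sum_{\mu\in\Lambda_\rho}|\ip{h}{T_\mu f}|^2$. For a Riesz sequence, fix a finitely supported unit vector $(a_\mu)$ and put $\mathcal N(f)=\|\sum_{\mu\in\Lambda_{1/\rho}}a_\mu T_\mu f\|$. In both cases $\mathcal N$ is a seminorm with values in $[0,\infty]$, and Lemma \ref{dil} gives
\begin{align}
\sum_{k\ge0}\mathcal N(J_kg)^2&\ge A,\label{low}\\
\sum_{k\ge1}\mathcal N(J_kf)^2&\le\pi s^2\sum_{k\ge0}\mathcal N\big(J_k(P+iM)f\big)^2\le\pi s^2\|(P+iM)f\|_\Lambda^2\label{up}
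\end{align}
whenever $Pf,Mf\in L^2$. By Lemma \ref{cut}, the right side of (\ref{up}) is at most $A/4$ for $f=g^\flat$. For $k\ge1$ we have $\mathcal N(J_kg)^2\le2\mathcal N(J_kg^\flat)^2+2\mathcal N(J_kg^\sharp)^2$. Inserting this in (\ref{low}), we obtain
\[
\frac A2\le\mathcal N(J_0g)^2+\sum_{k\ge1}\mathcal N\big(\sqrt2\,J_kg^\sharp\big)^2 .
\]
This holds for every choice of $h$, respectively $(a_\mu)$. So Lemma \ref{count} applies with $f_0=J_0g$, with $f_k=\sqrt2J_kg^\sharp$ for $k\ge1$, and with $\varepsilon\le2\|g^\sharp\|^2\le4\tau$.

For a frame, $A'=A/(2\rho^2)$ and $D^-(\Lambda_\rho)=D/\rho^2$. We get $\frac A2(1-D/\rho^2)\le4\tau D$, and hence
\[
\tau\ge\frac A8\big(D^{-1}-\rho^{-2}\big)\ge\frac A8\big(1-\rho^{-2}-(D-1)\big).
\]
For a Riesz sequence, $A'=A/2$ and $D^+(\Lambda_{1/\rho})=\rho^2D\le\rho^2$. We get $\frac A2(\rho^2D-1)\le4\tau\rho^2$, and hence
\[
\tau\ge\frac A8\big(1-\rho^{-2}-(1-D)\big).
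\]
Finally, $1-\rho^{-2}\ge s^2/2=c_0A/(BR^2)$.
\end{proof}

For a regular window no cutoff is needed, and the argument bounds the lower frame bound directly.

\begin{corollary}
Let $\G(g,\Lambda)$ be a frame with lower bound $A$. If $Pg,Mg\in L^2$ and $\|(P+iM)g\|_\Lambda<\infty$, then
\[
A\le\pi\big(D^-(\Lambda)-1\big)\,\|(P+iM)g\|_\Lambda^2 .
\]
\end{corollary}

\begin{proof}
The inequalities (\ref{low}) and (\ref{up}) hold for every $s>0$. If $\pi s^2\|(P+iM)g\|_\Lambda^2<A$, they show that $\G(J_0g,\Lambda_\rho)$ satisfies a lower frame inequality. Lemma \ref{count} with $\varepsilon=0$ then gives $D^-(\Lambda)\ge1+s^2$.
\end{proof}

For the Gaussian on square lattices in $\R^2$, this linear rate is the exact one, by the work of Borichev, Gr\"ochenig, and Lyubarskii \cite{BGL}.

\section{Balian--Low theorem and the symplectic form}

\head{Definition.} For $v,w\in\R^{2d}$ and $R,L>0$, the {\it tail} of $g$ is
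\[
\tau_{v,w}(g;R,L)=\|1_{\{|Q_v|>R\}}g\|^2+\|1_{\{|Q_w|>L\}}g\|^2 ,
\]
where the indicator functions are spectral projections.
\medskip

The passage to standard coordinates is made by the metaplectic representation. It was used in this way in \cite{GHHK}, and was suggested by Steger as a route to Theorem \ref{old} \cite{BCM}.

\begin{proposition}\label{meta}
If $\Omega(v,w)=1$, there are a unitary operator $U$ and a symplectic matrix $S$ such that $UQ_vU^{-1}=P$, $UQ_wU^{-1}=M$, and $UT_zU^{-1}$ is a unimodular multiple of $T_{Sz}$ for every $z$.
\end{proposition}

\begin{proof}
Put $\tilde T_{(m,n)}=e^{-\pi im\cdot n}T_{(m,n)}$. For each symplectic $S$ there is a unitary $U$ with $U\tilde T_zU^{-1}=\tilde T_{Sz}$ \cite[Chapter 4]{F}. We have $e^{2\pi itQ_v}=\tilde T_{t\tilde v}$, where $\tilde v=(v'',v')$. Let $u_1$ be the first unit vector of $\R^d$. Since $\Omega(\tilde w,\tilde v)=1$, the pair $\tilde w,\tilde v$ extends to a symplectic basis. So we may choose $S$ with $S\tilde w=(u_1,0)$ and $S\tilde v=(0,u_1)$. The groups $\tilde T_{t(u_1,0)}$ and $\tilde T_{t(0,u_1)}$ are $e^{2\pi itM}$ and $e^{2\pi itP}$.
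\end{proof}

Our main result follows.

\begin{theorem}\label{main}
Let $\Lambda$ be any countable family in $\R^{2d}$. Suppose that $\G(g,\Lambda)$ is a frame with bounds $A,B$ and put $D=D^-(\Lambda)$, or that it is a Riesz sequence with bounds $A,B$ and put $D=D^+(\Lambda)$. If $\Omega(v,w)\ne0$ and $RL\ge|\Omega(v,w)|$, then
\begin{equation}\label{est}
\tau_{v,w}(g;R,L)\ge\frac A8\left(c_0\,\frac AB\,\frac{|\Omega(v,w)|}{RL}-|D-1|\right).
\end{equation}
The constant $c_0>0$ is absolute; in particular, it does not depend on $d$.
\end{theorem}

\begin{proof}
Let $R'=(RL/|\Omega(v,w)|)^{1/2}\ge1$. Replace $v$ by $\pm(R'/R)v$ and $w$ by $(R'/L)w$. This reduces the statement to the case $\Omega(v,w)=1$, $R=L=R'$. With $U,S$ from Proposition \ref{meta}, the system $\G(Ug,S\Lambda)$ has the same bounds as $\G(g,\Lambda)$. It has the same densities because $\det S=1$. Since $\tau_{v,w}(g;R',R')=\tau(Ug;R',R')$, Theorem \ref{std} gives (\ref{est}).
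\end{proof}

\begin{corollary}\label{pq}
Let $\G(g,\Lambda)$ be critical, for example a Riesz basis, and let $\Omega(v,w)\ne0$. Then $\|Q_vg\|\,\|Q_wg\|=\infty$. More generally, if $1<p,q<\infty$ and $1/p+1/q=1$, then
\[
\big\||Q_v|^{p/2}g\big\|\ \big\||Q_w|^{q/2}g\big\|=\infty .
\]
\end{corollary}

\begin{proof}
Neither factor is zero, since $Q_v$ and $Q_w$ have no eigenvectors. If both were finite, then $t\,\tau_{v,w}(g;t^{1/p},t^{1/q})\to0$ as $t\to\infty$. This contradicts (\ref{est}) with $D=1$.
\end{proof}

\head{Example.} The hypothesis $\Omega(v,w)\ne0$ is needed for every pair $v,w$. If $\Omega(v,w)=0$, the two vectors lie in a Lagrangian plane, so a metaplectic operator turns $Q_v$ and $Q_w$ into multiplications by linear functions. Pulling back $\G(1_{[0,1]^d},\Z^{2d})$ gives an orthonormal Gabor basis whose tails vanish for large $R$ and $L$.

\head{Remark.} Corollary \ref{pq} contains the strict density inequalities of \cite{AFK,GOR}. In fact, no critical system has a window $g_1+g_2$ with $g_1\in M^1$ and $Q_vg_2,Q_wg_2\in L^2$, where $\Omega(v,w)\ne0$. For relatively separated $\Lambda$ one has $\|f\|_\Lambda\le C_\Lambda\|f\|_{M^1}$, and Schwartz functions are dense in $M^1$. So there is a Schwartz function $\psi$ with $\|g_1-\psi\|_\Lambda<\sqrt A$. Then $\G(\psi+g_2,\Lambda)$ would be critical too, contrary to the corollary.

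\section{Balian--Low theorem and general weights}

We now construct Riesz bases for which (\ref{est}) is attained, up to a constant, along any prescribed increasing family of pairs $(R,L)$. For power weights with logarithmic losses, orthonormal examples were given in \cite{BCGP}.

We first work with $d=1$ and the Zak transform
\[
Zf(x,\xi)=\sum_{k\in\Z}f(x+k)e^{-2\pi ik\xi}.
\]
We use the following facts \cite[Chapter 8]{G}. The map $Z$ is unitary onto $L^2([0,1]^2)$, and $ZT_{(m,n)}f=e^{2\pi i(nx-m\xi)}Zf$ for integers $m,n$. The system $\G(g,\Z^2)$ is a Riesz basis with bounds $A,B$ exactly when $A\le|Zg|^2\le B$ a.e. Every smooth function with compact support in $(0,1)^2$ is the Zak transform of a Schwartz function.

We write $\sigma(f;R,L)=\tau(f;R,L)^{1/2}$. This is a seminorm in $f$, and it is at most $\sqrt2\|f\|$.

\head{Definition.} A {\it dyadic path} is a sequence $(R_k,L_k)_{k\ge0}$ that starts at $(1,1)$ and doubles exactly one coordinate at each step. Thus $R_kL_k=2^k$.

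\begin{lemma}\label{approx}
Let $\psi$ be a Schwartz function. For every dyadic path and every $K\ge1$ there is $\tilde\psi\in L^2(\R)$ such that
\[
\|Z(\tilde\psi-\psi)\|_\infty\le C/K,\qquad\sigma(\tilde\psi;2KR_k,2KL_k)\le C(K2^k)^{-3}\quad(k\ge0),
\]
where $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
Put $r_k=KR_k(2-2^{-k/4})$ and $l_k=KL_k(2-2^{-k/4})$. For $k\ge1$,
\[
\Delta_k:=(r_k-r_{k-1})(l_k-l_{k-1})\ge cK^22^{k/2}.
\]
Fix a smooth probability density $\omega$ supported in $[-\frac12,\frac12]$. Let $p_k$ be the convolution of the indicator of $\{|x|\le(r_{k-1}+r_k)/2\}$ with the dilate of $\omega$ of width $r_k-r_{k-1}$ and integral $1$. Then $0\le p_k\le1$, $p_k=1$ on $[-r_{k-1},r_{k-1}]$, and $p_k=0$ off $[-r_k,r_k]$. Moreover,
\[
\int_{|t|>l_k-l_{k-1}}|\hat p_k(t)|\,dt\le\int_{|t|>\Delta_k}\frac{|\hat\omega(t)|}{\pi|t|}\,dt\le C\Delta_k^{-6}\le C(K2^k)^{-3}.
\]
Define $\psi_0=\psi$ and $\psi_k=p_k(P)\,1_{\{|M|\le l_{k-1}\}}\psi_{k-1}$, so that $\|\psi_k\|\le\|\psi\|$. By Young's inequality, and by the rapid decay of $\psi$ and $\hat\psi$ when $k=0$,
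\[
\sigma(\psi_k;r_k,l_k)\le C(K2^k)^{-3}.
\]
Also $\|\psi_{k+1}-\psi_k\|\le2\sigma(\psi_k;r_k,l_k)$. Hence $\psi_k$ converges to some $\tilde\psi$, with $\|\tilde\psi-\psi_k\|\le C(K2^k)^{-3}$. This proves the second estimate.

The difference $f=\tilde\psi-\psi$ satisfies $\|f\|\le CK^{-3}$ and, since $R_k,L_k\le2^k$, also $\sigma(f;2K2^k,2K2^k)\le C(K2^k)^{-3}$. Summing over dyadic shells gives $\|f\|+\|x^2f\|+\|f''\|\le C/K$. By the Sobolev inequality on unit intervals, the Cauchy--Schwarz inequality, and integration by parts,
\[
\|Zf\|_\infty\le\sum_{n\in\Z}\sup_{[n,n+1]}|f|\le C\big(\|(1+|x|)f\|+\|(1+|x|)f'\|\big)\le C/K .\qedhere
\]
\end{proof}

\begin{proposition}\label{path}
There are absolute constants $c,C,K'$ such that for every dyadic path there is $g\in L^2(\R)$ with $c\le|Zg|\le C$ a.e.\ and
\[
\tau(g;K'R_k,K'L_k)\le C2^{-k}\qquad(k\ge0).
\]
\end{proposition}

\begin{proof}
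$i.$ On $[0,1]^2$ use the coordinates $y=x-\frac12$, $\eta=\xi-\frac12$. For the Gaussian $\phi$,
\[
Z\phi(x,\xi)=2^{1/4}e^{-\pi x^2}\sum_ke^{-\pi k^2-2\pi k(x+i\xi)} .
\]
The sum is a Jacobi theta function of $x+i\xi$. Its only zero in the square is a simple one at the center. So $Z\phi=(y+i\eta)h$, with $h$ smooth and zero-free on $[0,1]^2$. Fix a smooth $\chi\ge0$ with compact support in the open square and with $\chi=1$ for $|y|,|\eta|\le\frac14$. Let $\psi$ be the Schwartz function with $Z\psi=\chi h$.

$ii.$ The trigonometric polynomials
\[
F_N(y)=\Big(\frac{\sin\pi Ny}{N\sin\pi y}\Big)^2,\qquad G_N(y)=N\sin(2\pi y)F_N(y)
\]
have degree at most $N$. For $|y|\le\frac12$, the function $G_N$ has the sign of $y$ or vanishes, and
\[
0\le F_N(y)\le\min\big(1,(2Ny)^{-2}\big),\qquad|G_N(y)|\le C\min\big(N|y|,(N|y|)^{-1}\big).
\]
For $|y|\le1/(4N)$ we have $F_N(y)\ge c$ and $|G_N(y)|\ge cN|y|$. Define
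\[
b_k=\begin{cases}G_{L_k}(y)F_{R_k}(\eta)&\text{if }L_{k+1}=2L_k,\\ i\,F_{L_k}(y)G_{R_k}(\eta)&\text{if }R_{k+1}=2R_k,\end{cases}\qquad b=\sum_{k\ge0}b_k .
\]
Then $\|b_k\|\le C2^{-k/2}$, and
\[
\sum_k|b_k|\le\sum_{j\ge0}\big(|G_{2^j}(y)|+|G_{2^j}(\eta)|\big)\le C .
\]
The real terms of $b$ all have the sign of $y$, and the imaginary terms all have the sign of $\eta$. Thus there is no cancellation, and $|b|\ge|b_k|$ for every $k$.

Let $E_k=\{|y|\le1/(4L_k),\ |\eta|\le1/(4R_k)\}$. We have $|b_k|\ge c$ on $E_k\setminus E_{k+1}$, and $|E_k|\to0$. So $|b|\ge c$ a.e.\ on $E_0$. Using the signs once more,
\[
|Z\phi+bZ\psi|=|h|\,|y+i\eta+\chi b|\ge|h|\max\big(|y+i\eta|,\chi|b|\big)\ge c\quad\text{a.e.}
\]

$iii.$ Apply Lemma \ref{approx} to $\phi$ and $\psi$, and define $g$ by $Zg=Z\tilde\phi+bZ\tilde\psi$. If $K$ is a sufficiently large absolute constant, then $c\le|Zg|\le C$ a.e. Write $g=\tilde\phi+\sum_jg_j$, where $Zg_j=b_jZ\tilde\psi$. Then $\|g_j\|\le C2^{-j/2}$.

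Moreover, $g_j$ is a linear combination of the functions $T_{(m,n)}\tilde\psi$ with $|m|\le R_j$ and $|n|\le L_j$. There are at most $9\cdot2^j$ of them, so the moduli of the coefficients sum to at most $3\cdot2^{j/2}\|b_j\|\le C$. With $K'=2K+1$, it follows that for $j\le k$
\[
\sigma(g_j;K'R_k,K'L_k)\le C\sigma(\tilde\psi;2KR_k,2KL_k)\le C2^{-3k}.
\]
Therefore
\[
\sigma(g;K'R_k,K'L_k)\le C(k+2)2^{-3k}+C\sum_{j>k}2^{-j/2}\le C2^{-k/2}.\qedhere
\]
\end{proof}

A {\it chain} is a subset of $(0,\infty)^2$ that is totally ordered by the coordinatewise order.

\begin{theorem}\label{sharp}
Let $\Omega(v,w)\ne0$ and let $\mathcal C$ be a chain. There is a Riesz basis $\G(g,\Lambda)$ for $L^2(\R^d)$, with $\Lambda$ a lattice and with absolute bounds, such that
\[
\forall\,(R,L)\in\mathcal C,\qquad\tau_{v,w}(g;R,L)\le C\,\frac{|\Omega(v,w)|}{RL},
\]
where $C$ is absolute.
\end{theorem}

\begin{proof}
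After scaling we may assume $\Omega(v,w)=1$. Points with $RL<K'^2$ may be discarded, since $\tau_{v,w}\le2\|g\|^2\le C$. For any two remaining points $(R,L)$ and $(R',L')$, comparability gives $RL'\ge K'^2$. Hence $\inf R\cdot\inf L\ge K'^2$. Replacing $(v,w)$ by $(tv,w/t)$ for a suitable $t>0$, we may assume $R,L\ge K'$ throughout $\mathcal C$.

Round $R/K'$ and $L/K'$ down to powers of $2$. The resulting chain lies on a dyadic path. Take the window of Proposition \ref{path} for this path and tensor it with $1_{[0,1]^{d-1}}$. This gives a Riesz basis on $\Z^{2d}$ with the required bound for the pair $P,M$. Finally, apply the operator $U^{-1}$ of Proposition \ref{meta}.
\end{proof}

A {\it weight} is a nondecreasing, left continuous function $\alpha:[0,\infty)\to[0,\infty]$ that is finite near $0$ and tends to $\infty$. For large $t$, the number $\alpha^{-1}(t)=\sup\{r:\alpha(r)\le t\}$ is positive and finite. Theorems \ref{main} and \ref{sharp} together decide the Balian--Low question for every pair of weights.

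\begin{theorem}\label{test}
Let $\Omega(v,w)\ne0$ and let $\alpha,\beta$ be weights. The following are equivalent.

{\bf a.} There is a critical system $\G(g,\Lambda)$ with
\begin{equation}\label{mom}
\big\|\alpha(|Q_v|)^{1/2}g\big\|^2+\big\|\beta(|Q_w|)^{1/2}g\big\|^2<\infty .
\end{equation}

{\bf b.} There is a Gabor Riesz basis on a lattice whose window satisfies (\ref{mom}).

{\bf c.} $\displaystyle\int^\infty\frac{dt}{\alpha^{-1}(t)\,\beta^{-1}(t)}<\infty$.
\end{theorem}

\begin{proof}
For large $t$, we have $\alpha(r)>t$ if and only if $r>\alpha^{-1}(t)$, and likewise for $\beta$. By the spectral theorem and the layer cake formula, (\ref{mom}) is equivalent to
\[
\int^\infty\tau_{v,w}\big(g;\alpha^{-1}(t),\beta^{-1}(t)\big)\,dt<\infty .
\]
For a critical system, Theorem \ref{main} and the monotonicity of the tail give $\tau_{v,w}(g;R,L)\ge c\min(1,1/(RL))$ for all $R,L$, with $c$ depending on $A$, $B$ and $\Omega(v,w)$. Since $\alpha^{-1}\beta^{-1}$ is nondecreasing, {\it a} implies {\it c}. Theorem \ref{sharp}, applied to the chain $\{(\alpha^{-1}(t),\beta^{-1}(t))\}$, shows that {\it c} implies {\it b}. Clearly {\it b} implies {\it a}.
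\end{proof}

The bases in {\it b} are Riesz bases; we do not claim that they can be chosen orthonormal.

\head{Example.} Let $1/p+1/q=1$, and for large $r$ let $\alpha(r)=r^p(\log r)^{-a}$ and $\beta(r)=r^q(\log r)^{-b}$. A critical system satisfying (\ref{mom}) exists if and only if $a/p+b/q>1$. The choice $\alpha=\infty\cdot1_{(1,\infty)}$, $\beta(r)=r$ extends the endpoint theorem of \cite{BCPS} to all critical systems.

\head{Remark.} The other parameters in (\ref{est}) also have the right order.

{\it The factor $A^2/B$.} Take the path that doubles the two coordinates alternately, and fix $k,n\ge1$ and $\epsilon=2^{-n}$. In the proof of Proposition \ref{path}, use
\[
b=\sum_{j\le k}b_j+\epsilon\sum_{j\ge k+2n}b_j,\qquad Zg=Z\phi+bZ\psi .
\]
On $E_k$ we have $|b_{k-1}|+|b_k|\ge c(L_k|y|+R_k|\eta|)$, which is at least $c\epsilon$ off $E_{k+2n}$. Hence $c\epsilon\le|Zg|\le C$, and we may take $A=c\epsilon^2$, $B=C$. As in step $iii$,
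\[
\sigma(g;2R_k,2L_k)\le Ck2^{-3k}+C\epsilon^22^{-k/2}.
\]
For large $k$ this gives $\tau(g;2R_k,2L_k)\le CA^2/(BR_kL_k)$.

{\it The density term.} For $0<\epsilon<1$, choose a real $g$ supported in $|x|\le(1+\epsilon)/2$, with $\sum_kg(x-k)^2=1$ and $\|g'\|^2\le C/\epsilon$. It generates a tight frame on $\Z\times(1+\epsilon)^{-1}\Z$ with $A=B=D=1+\epsilon$, and $\tau(g;1,L)\le C/(\epsilon L^2)$. So a lower bound of order $1/(RL)$ cannot persist once $RL$ is much larger than $1/(D-1)$.

\head{Example.} Nitzan and Olsen \cite{NO} ask for a version of their estimate in which the two intervals are replaced by arbitrary sets of finite measure. No such version holds with a power of the measures as the lower bound.

Define $g$ by $Zg=Z\phi/|Z\phi|$, as in \cite{J}. Then $\G(g,\Z^2)$ is an orthonormal basis. Also $\hat g=g$, because the Fourier transform acts on Zak transforms by a rotation and a unimodular factor. For $x\in[0,1)$ and $y=x-\frac12$ we have $|Z\phi|\ge c|y|$, and hence $|\partial_\xi^nZg|\le C_n|y|^{-n}$. By Parseval's identity,
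\[
\sum_k|g(x+k)|^2=1,\qquad\sum_{|k|>N/|y|}|g(x+k)|^2\le C_nN^{-2n}.
\]
For $N\ge2$, the set $\Sigma=\{x+k:\ |y|>N^{-2n},\ |k|\le N/|y|\}$ has measure at most $C_nN\log N$, while
\[
\int_{\R\setminus\Sigma}\big(|g|^2+|\hat g|^2\big)\le C_nN^{-2n}.
\]
Here $n$ is arbitrary.

\end{document}
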